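\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,textwidth=16.4cm,textheight=22.5cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcounter{itm}
\newenvironment{ithm}{\begin{list}{{\rm\alph{itm})}}{\usecounter{itm}\labelwidth18pt\leftmargin18pt\topsep3pt\itemsep1pt\parsep2pt}}{\end{list}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\renewcommand{\O}{\mathcal O}
\renewcommand{\SS}{\mathbb S}
\newcommand{\p}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fk}{\mathfrak k}
\newcommand{\A}{\mathcal A}
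\newcommand{\B}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\gal}{{\rm gal}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The depth of twins in the graph of $\pmb{p}$-groups of maximal class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-groups, coclass graphs, maximal class, periodicity}

\begin{abstract}
A sufficiently deep group in the graph of $p$-groups of maximal class is expected to have a twin, that is, a group with the same descendant tree, $p-1$ levels higher in an earlier branch. Cant, Dietrich, Eick \& Moede (2022) found twins for pruned descendant trees when $p\equiv5\bmod 6$. We investigate which depth is sufficient. For every $p\geq5$ we construct full twins beyond an explicit depth $O(p^2/\log p)$, and beyond depth $(p-1)(\kappa+6)$ if $p\equiv 5\bmod 6$, where $\kappa$ is an exponent of Wieferich type. No linear bound holds for all primes: a depth of order $p\log p$ is necessary infinitely often. We also decide when an ancestor yields a twin, with a threshold that is exact up to $5(p-1)$.
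\end{abstract}

\maketitle

\section{Introduction}

\noindent
Blackburn \cite{Bla58} opened the classification of the finite $p$-groups of maximal class, and the problem has since been the model case of coclass theory; see Leedham-Green \& McKay \cite{LGM02}. For $p\geq5$ one expects a description by finitely many groups and two periodic patterns. To use such a description one has to know where the patterns begin, and this is the question studied here. Our terminology follows Cant, Dietrich, Eick \& Moede \cite{CDEM}.
\smallskip

\noindent{\bf The graph and its branches.}
The vertices of the graph $\mathcal G_p$ are the isomorphism types of finite $p$-groups of maximal class, and a non-abelian group $H$ is joined to its \emph{parent} $H/Z(H)$. This defines ancestors and descendants; a group is \emph{capable} if it is a parent. There is one infinite path $S_p(2)\to S_p(3)\to\cdots$, with $|S_p(n)|=p^n$. The \emph{branch} $\B_p(n)$ is the tree of descendants of $S_p(n)$ that do not descend from $S_p(n+1)$. A group of order $p^{n+e}$ in $\B_p(n)$ has \emph{depth} $e$, and $\B_p(n,e)$ is the subtree of groups of depth at most $e$. Let $\DD(G)$ be the tree of descendants of $G$ in its branch. Groups $G$ and $H$ are \emph{twins} if $\DD(G)\cong\DD(H)$ as rooted trees. The \emph{Galois order} $\gal(G)$ is the $p'$-part of $|{\rm Aut}(G)|$.
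\smallskip

\noindent{\bf Periodic patterns.}
Let $p\geq5$ and put $d=p-1$ and $\ell=(p-3)/2$. Put $c=2p-8$ if $p\geq7$, and $c=4$ if $p=5$. Building on du Sautoy \cite{DuS} and Eick \& Leedham-Green \cite{ELG08}, Dietrich \cite{Die10a} established the first pattern: $\B_p(n+d,n-c)\cong\B_p(n,n-c)$ for large $n$. The second pattern concerns the rest of the branch. It has been formulated in two ways.

\begin{conjecture}\label{conj}
Let $p\geq5$.
\begin{ithm}
\item There is $n_0$ such that, for $n\geq n_0$, each group at depth $n-c$ in $\B_p(n+d)$ has a twin at depth $n-c-d$ in $\B_p(n)$.
\item There is $e\geq1$ such that, for all large $n$, each group at depth $e+d$ in $\B_p(n+d)$ has a twin at depth $e$ in $\B_p(n)$.
\end{ithm}
\end{conjecture}

Part a) is \cite[Conjecture 1.1]{CDEM}. Part b) is the maximal class case of Conjecture W of Eick, Leedham-Green, Newman \& O'Brien \cite{ELNO}; see also \cite{DE23}. If b) holds for $e$, then it holds for all larger $e$, by passing to descendants. We call the least possible $e$ the \emph{twin threshold} $t(p)$.
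\smallskip

\noindent{\bf Earlier work.}
Let $p\geq 7$ with $p\equiv5\bmod 6$, and let $G$ be a capable group as in a), with $n$ large. Dietrich \cite{Die10b} showed that $G$ and its $d$-step ancestor have isomorphic descendant trees for $d$ steps if that ancestor has Galois order $1$. The main result of \cite{CDEM}, Theorems 2.3 and 7.1 there, provides such a $d$-step twin for every such $G$. These results exclude $p\equiv1\bmod6$, do not reach the bottom of the branches, and give no value for $n_0$. Recently Eick, Komma \& Saha \cite{EKS} constructed all capable groups in large branches by means of Lie rings, leaving their isomorphism problem open beyond the skeleton.

\section{Main results}

\noindent
Our bounds depend on two arithmetic quantities. Let $r$ be the number of prime factors of $d$, counted with multiplicity, and let
\[\kappa=\max\{v_p(1-\zeta-\zeta') : \zeta,\zeta'\in\Z_p,\ \zeta^d=\zeta'^{\,d}=1,\ \zeta+\zeta'\neq1\}.\]
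We define
\[
e_0=\begin{cases} d(\kappa+6)&\text{if }p\equiv5\bmod6,\\[2pt]
d\,\big(\min\{r\kappa,\lfloor d/\log_3p\rfloor\}+7r\big)&\text{if }p\equiv1\bmod 6.\end{cases}
\]
By Lemma \ref{roots} below, $e_0\leq p^2/\log_3p+7p\log_2p$ in both cases. The first theorem is proved in Section \ref{sectwins}.

\begin{theorem}\label{main}
Let $p\geq5$, $e>e_0$ and $n>e_0+d$. Every group $G$ at depth $e+d$ in $\B_p(n+d)$ has a twin $H$ at depth $e$ in $\B_p(n)$, and the isomorphism $\DD(G)\cong\DD(H)$ can be chosen to preserve Galois orders. In particular, $t(p)\leq e_0+1$, and Conjecture \ref{conj}a) holds with $n_0=e_0+3d$.
\end{theorem}

It is natural to hope that $t(p)=O(p)$. The second theorem, proved in Section \ref{seclower}, shows that this is false, and that both $r$ and $\kappa$ have a real effect on the graph. Let $\kappa'$ be the second largest element of the set defining $\kappa$.

\begin{theorem}\label{lower}
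\begin{ithm}
\item There is $\gamma>0$ such that $t(p)>\gamma\,p\log p$ for infinitely many primes $p\equiv1\bmod 6$.
\item If $p\geq11$ and $p\equiv5\bmod6$, then $t(p)>d(\kappa-\kappa'-12)$.
\end{ithm}
\end{theorem}

Since $r\leq\log_2p$, part a) shows that the factor $r$ in the bound $t(p)=O(dr\kappa)$ has the correct order for these primes.

The first candidate for a twin of $G$ is the copy in $\B_p(n)$ of its $d$-step ancestor. This candidate is known to fail in general; see \cite[Section 7]{CDEM}. Our third theorem, proved in Section \ref{secanc}, describes when it works. Here $\iota$ is the isomorphism of pruned branches in Corollary \ref{first}.

\begin{theorem}\label{anc}
Let $p\geq7$ and $e<n-2d$. For a capable group $G$ at depth $e+d$ in $\B_p(n+d)$, let $K$ be its $d$-step ancestor.
\begin{ithm}
\item If $p\equiv5\bmod6$ and $e\geq d(\kappa+5)$, then $\iota(K)$ is a twin of $G$ if and only if $\gal(K)=\gal(G)$.
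\item This criterion fails for some $e\geq d\kappa$ if $p\equiv5\bmod 6$, and for arbitrarily large $e$ if $p\equiv1\bmod6$. For these $e$ and all large $n$, there is $G$ with $\gal(K)=\gal(G)=1$ such that $\iota(K)$ is not a twin of $G$.
\end{ithm}
\end{theorem}

\begin{remark}
\begin{ithm}
\item For $n>e_0+2d$, Corollary \ref{first} and Theorem \ref{main} assemble the whole of $\B_p(n+d)$ from pieces of $\B_p(n)$.
\item Lemma \ref{roots} gives $\kappa=1$ for $p\leq13$. Thus $e_0=28,96,70,288$ for $p=5,7,11,13$.
\item We do not determine $t(p)$ exactly, and our lower bounds concern $t(p)$ and not $n_0$. We also do not know whether $\kappa$ is bounded. As $\kappa\geq v_p(2^{p-1}-1)$, a bound would settle an open question on Wieferich primes.
\end{ithm}
\end{remark}

\section{Preliminaries}

\noindent
This section collects facts on cyclotomic fields, on the homomorphisms introduced by Leedham-Green \& McKay \cite{LMc84}, and on groups of maximal class.
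\smallskip

\noindent{\bf Algebraic number theory.}
Let $\theta$ be a primitive $p$-th root of unity and $\K=\Q_p(\theta)$, with maximal order $\O$, maximal ideal $\p$, and valuation $v$ normalised by $v(p)=d$. Let $\sigma_i$ be the automorphism $\theta\mapsto\theta^i$. Let $\mu\subset\Z_p$ be the group of $d$-th roots of unity, and let $[i]\in\mu$ be congruent to $i$ modulo $p$. Then $\O^\times=\mu\times\langle\theta\rangle\times\exp(\p^2)$. There is $\varpi\in\K$ with $\varpi^d=-p$ and $\sigma_i(\varpi)=[i]\varpi$. Every $\xi\in\K$ is uniquely a sum $\sum_{j\in\Z/d}\xi_j$ with $\xi_j\in\Q_p\varpi^j$, and $v(\xi)=\min_jv(\xi_j)$. For $a\in I=\{2,\ldots,\ell+1\}$ put
\[\lambda_{a,j}=1-[a]^j-[1-a]^j\quad\text{and}\quad\lambda_a(\xi)=\xi-\sigma_a(\xi)-\sigma_{1-a}(\xi)=\sum\nolimits_j\lambda_{a,j}\xi_j.\]

\begin{lemma}\label{roots}
Let $o\mid d$ and $\lambda=1-\zeta-\zeta'$, where $\zeta,\zeta'\in\Z_p$ are $o$-th roots of unity.
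\begin{ithm}
\item We have $\lambda=0$ if and only if $\zeta,\zeta'$ are the two primitive sixth roots of unity. In particular, $\lambda_{2,j}\ne0$ for all $j$, and no $\lambda_{a,j}$ vanishes if $p\equiv5\bmod6$.
\item If $\lambda\neq0$, then $p^{v_p(\lambda)}$ divides the norm of $\lambda$ from the $o$-th cyclotomic field to $\Q$. Hence $v_p(\lambda)\leq\varphi(o)/\log_3p$.
\item We have $\kappa=v_p(\lambda_{a,1})\geq1$ for some $a\in I$.
\end{ithm}
\end{lemma}

\begin{proof}
For a) and b), embed the cyclotomic field in $\mathbb C$; every conjugate of $\lambda$ has modulus at most $3$. For c), note that $\lambda_{2,1}=2-[2]\in p\Z_p$. If $p\mid\lambda$, then $\{\zeta,\zeta'\}=\{[a],[1-a]\}$ with $a\in I$, or else $\zeta=\zeta'=[2]^{-1}$ and $\lambda=-[2]^{-1}\lambda_{2,1}$.
\end{proof}

\noindent{\bf Homomorphisms.}
Let $\E$ be the space of triples $z=(b,\beta,\alpha)$, where $b\colon\O\wedge\O\to\K$ is $\Z_p$-linear and $\beta,\alpha\in\K$. Let $v(b)$ be the least valuation of a value of $b$, let $v(z)=\min\{v(b),v(\beta),v(\alpha)\}$, and let $\E_m=\{z:v(z)\geq m\}$. We identify $b$ with $(b,0,0)$. Let $V\subset\E$ consist of the $b$ that commute with $\theta$, acting diagonally on $\O\wedge\O$, and put $V_m=V\cap\E_m$. Finally, let
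\[Y_m=\{(b,\beta,\alpha)\in\E_{m-1} : b\text{ commutes with $\theta$ modulo }\p^m\}.\]
Multiplication by $p$ maps $\E_m,V_m,Y_m$ onto $\E_{m+d},V_{m+d},Y_{m+d}$. For $a\in I$ define $\SS_a\in V$ by
\[\SS_a(y\wedge y')=\sigma_a(y)\sigma_{1-a}(y')-\sigma_{1-a}(y)\sigma_a(y').\]
For $x=\sum x_a\SS_a$ with $x_a\in\K$ we call the $x_a$ the \emph{coordinates} of $x$, and put $v^*(x)=\min_av(x_a)$. The next lemma is essentially contained in \cite[Section 8.3]{LGM02}.

\begin{lemma}\label{hom}
\begin{ithm}
\item The $\SS_a$ form a $\K$-basis of $V$. If $x$ has exactly $s\geq1$ non-zero coordinates, then $v^*(x)<v(x)<v^*(x)+2s$. In particular, $v(x)<v^*(x)+d$ and $v(\SS_a)=1$.
\item If $b\in\E_0$ commutes with $\theta$ modulo $\p^m$, then $b\in V+Y_m$.
\end{ithm}
\end{lemma}

\begin{proof}
Let $R=\Z_p[X]/(X^p-1)$. The $R$-module $R\wedge R$ is free on $e_i=X^i\wedge1$, $1\leq i\leq\ell+1$. Its quotient $\O\wedge\O$ is defined by the single relator
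\[(1+X+\cdots+X^{d})\wedge1=\sum\nolimits_i(1-X^{-i})e_i,\]
which is $X-1$ times a member of an $R$-basis. Thus $\O\wedge\O\cong R^\ell\oplus\Z_p$. This gives $\dim_\K V=\ell$. It also gives b), because the fixed points of $\theta$ on $\O/\p^m$ form $\p^{m-1}/\p^m$. The values of $\SS_a$ lie in $\p$, and $x(\varpi^i\wedge1)=\varpi^i\sum_ax_a([a]^i-[1-a]^i)$. The $2s$ residues $a,1-a$ that occur are distinct. By Vandermonde's determinant, the sum has valuation $v^*(x)$ for some $0\leq i<2s$. This proves a).
\end{proof}

Let $\A$ be the group of maps $g\colon y\mapsto u\sigma_i(y)$ on $\K$ with $u\in\mu\exp(\p^2)$. Then $\A=\exp(\p^2)\rtimes F$, where $F=\{\zeta\sigma_i:\zeta\in\mu\}$ is abelian of order $d^2$. It acts $\Q_p$-linearly on $\E$ by
\[g(b,\beta,\alpha)=\big(g\circ b\circ(g\wedge g)^{-1},\ \sigma_i(\beta),\ [i]^{-1}g(\alpha)\big),\]
preserving $v$, $V$ and $Y_m$. If $v(\xi)\geq4d$, then $\exp(\xi)$ acts trivially on each $\E_m/\E_{m+4d}$. On $V$, the element $\exp(\xi)$ multiplies $x_a$ by $\exp(\lambda_a(\xi))$, and $\zeta\sigma_i$ replaces $x_a$ by $\zeta^{-1}\sigma_i(x_a)$. For $\xi\in\K$ we define
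\[\xi*x=\sum\nolimits_a\lambda_a(\xi)x_a\SS_a\quad\text{and}\quad w_j(x)=\min\nolimits_av(\lambda_{a,j}x_a)\in\Z\cup\{\infty\}.\]
Each $w_j$ is $\A$-invariant, $w_0=v^*$, and
\begin{equation}\label{speed}
v^*(\xi*x)=\min\nolimits_j\big(v(\xi_j)+w_j(x)\big).
\end{equation}

A \emph{form of degree $s$} is a function of $b\in\E_0$ that is a finite sum of terms $P(b)\,y\,b(y'\wedge y'')$. Here $y,y',y''\in\O$ are fixed, and $P$ is a homogeneous polynomial of degree $s-1$ over $\Z_p$ in the matrix entries of $b$ for the basis $1,\theta,\ldots,\theta^{d-1}$. We use the same word for tuples of forms. An example of degree $2$ is the Jacobiator $J(b)$, whose values are the cyclic sums of $b(b(y\wedge y')\wedge y'')$. The matrix entries of $b$ have valuation greater than $v(b)-d$. So if $v(b),v(b')\geq\nu$, then a form of degree $s$ has valuation at least $\nu+(s-1)(\nu-d+1)$ at $b$, and a quadratic form $q$ satisfies
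\begin{equation}\label{quad}
v(q(b))>2\nu-d\quad\text{and}\quad v(q(b)-q(b'))>v(b-b')+\nu-d.
\end{equation}

\noindent{\bf Groups of maximal class.}
Let $G$ have maximal class and order $p^{m+1}$ with $m>p$; we call $m$ the \emph{level} of $G$. Put $P_i=\gamma_i(G)$ for $i\geq2$ and $P_1=C_G(P_2/P_4)$. If $s\notin P_1$, then $C_G(s)=\langle s\rangle Z(G)$ has order $p^2$, and $sP_2$ is the conjugacy class of $s$. Conversely, a $p$-group with a centraliser of order $p^2$ has maximal class. For these facts see \cite[III.14]{Hup}.

The degree of commutativity $l$ of $G$ satisfies $[P_i,P_j]\leq P_{i+j+l}$ and
\begin{equation}\label{doc}
2l\geq m-2d.
\end{equation}
This follows from the bound $2l\geq m-2p+6$ for $p\geq7$ in \cite{FA}, and from the bound $2l\geq m-3p+7$ in \cite{LMc76} for $p=5$. As $[P_1,P_1]=[P_1,P_2]$, we have $\gamma_4(P_1)\leq P_{5+3l}$. Hence $P_1$ has class at most $3$ if $m\geq6d$.

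\section{A parametrisation of the branches}

\noindent
We describe all groups in a branch, including the leaves, and solve their isomorphism problem. The Lazard correspondence is applied to $P_1$ as in \cite{EKS}. From now on $n=\nu+1$ with $\nu\geq6d$, so a group of level $m$ in $\B_p(n)$ has depth $m-\nu$. For $\nu<m\leq2\nu+2d$, we call $z=(b,\beta,\alpha)\in V+Y_m$ \emph{admissible} if $v(z)=\nu$ and $v(J(b))\geq m$.

\begin{proposition}\label{param}
\begin{ithm}
\item An admissible $z$ defines a group $G_m(z)$ of level $m$ in $\B_p(n)$, depending only on $z+\E_m$. Every group of positive depth in $\B_p(n)$ arises in this way. If $z\in x+Y_m$ with $x\in V$, and $\nu<k<m$, then $G_k(x)$ is the ancestor of $G_m(z)$ at level $k$. Every descendant of $G_k(x)$ at level $m$ is $G_m(z)$ for some $z\in x+V_k+Y_m$.
\item There are linear maps $\Lambda_i\colon\E\to\E$ and $\E$-valued quadratic forms $q_i$, for $0\leq i\leq d$, that are independent of $\nu$ and $m$ and have the following properties. Each $\Lambda_i$ vanishes on $V$ and does not decrease $v$. We have $G_m(z)\cong G_m(z')$ if and only if, for some $g\in\A$ and some $i$,
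\begin{equation}\label{iso}
z'\equiv g\big(z+\Lambda_i(z)+q_i(b)\big)\bmod\E_m.
\end{equation}
\item The Galois order of $G_m(z)$ is the number of elements of $F$ that occur as the image of $g$ in a solution of \eqref{iso} with $z'=z$.
\end{ithm}
\end{proposition}

\begin{proof}
a) Let $G$ have maximal class and level $m\geq\nu$. A \emph{marking} of $G$ is a pair $(s,t)$ with $s\in G\setminus P_1$ and $t\in P_1\setminus P_2$. Let $L$ be the Lie ring of $P_1$, with the automorphism $\Theta(y)=sys^{-1}$. Then $\Theta^p=1$, and the fixed points of $\Theta$ form $Z=Z(G)$, of order $p$. Thus $L$ is a uniserial $\Theta$-module with submodules $(\Theta-1)^iL=P_{i+1}$. The elements $\alpha=s^p$ and $\beta=\sum_{k=0}^d\Theta^kt$ lie in $Z$.

Define an additive map $\epsilon\colon\O\to L$ by $\epsilon(\theta^k)=\Theta^kt$ for $0\leq k<d$. Then $\Theta\epsilon(y)=\epsilon(\theta y)+\phi(y)\beta$, where $\phi(y)$ is the coefficient of $\theta^{d-1}$ in $y$. So $\epsilon$ is equivariant modulo $Z$, and is equivariant on $p\O$. Hence it is onto modulo $Z$, and $\epsilon(p\O)$ is a non-zero submodule, which must contain $Z$. It follows that $\epsilon$ induces an isomorphism $\O/\p^m\cong L$, which we treat as an identification. The Lie bracket becomes a map $b$ modulo $\p^m$. We call $z=(b,\beta,\alpha)$, defined modulo $\E_m$, the \emph{parameters} of the marking. They determine the marked group and are compatible with passing to quotients.

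All markings of $S_p(m+1)$ have parameters $0$, because $P_1$ is abelian and all elements outside $P_1$ have order $p$. Hence $G$ has positive depth in $\B_p(n)$ if and only if $m>\nu$ and $v(z)=\nu$. In this case $b$ kills $Z$ and has values in $p\O$. So $b$ commutes with $\theta$ modulo $\p^m$, and $z\in V+Y_m$ by Lemma \ref{hom}. If $m>\nu+1$, then $v(b)=\nu$, so $[P_1,P_1]\not\leq P_{\nu+2}$ and $l\leq\nu-2$. Now \eqref{doc} gives $m\leq2\nu+2d$. Thus $z$ is admissible.

Conversely, let $z$ be admissible. Then $b$ makes $\O/\p^m$ a Lie ring in which $Z=\p^{m-1}/\p^m$ is central. Its class is at most $3$, since forms of degree at least $3$ vanish modulo $\p^m$. The map $\Theta=\theta+\beta\phi$ is an automorphism with fixed points $Z$. The image of $\sum_{k=0}^d\Theta^k$ lies in $Z$, so $\Theta^p=1$. Let $G_m(z)$ be the cyclic extension of the corresponding group by an element $s$ that acts as $\Theta$ and satisfies $s^p=\alpha$. As $|C(s)|=p^2$, this group has maximal class, and its marking $(s,1)$ has parameters $z$. The last claim of a) follows by lifting the marking of $G_k(x)$.

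b) We consider two changes of marking. First, let $g\in\A$ be $y\mapsto u\sigma_j(y)$. The marking $(s^j,u)$ has parameters $g^{-1}z$. Indeed, its map $\epsilon'$ agrees with $g$ modulo $Z$, and exactly on $p\O$. Moreover, $(s^j)^p=j\alpha$ and $\sum_k\Theta^{jk}u=u\beta$ in $L$.

Second, consider $(t^is,t)$, for which $\Theta'=\exp(i\,{\rm ad}\,t)\Theta$. For $k<d$, the element $\Theta'^kt$ is $\theta^k$ plus forms of positive degree in $b$. So $\epsilon'=1+M$, where $M$ is given by such forms and vanishes on $Z$. The new bracket $\epsilon'^{-1}b(\epsilon'\wedge\epsilon')$ is therefore $b$ plus a quadratic form, modulo $\p^m$. Put $\delta=\sum_{0\leq j<k\leq d}\theta^j\wedge\theta^k$. We expand $\beta'=\sum_{k=0}^d\Theta'^kt$ and $\alpha'=t^i\,\Theta(t^i)\cdots\Theta^d(t^i)\,s^p$, the latter by the Baker--Campbell--Hausdorff formula. Using that $b$ commutes with $\theta$ modulo $\p^m$, we obtain
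\[\beta'=\beta+i\,b(\delta)+(\text{quadratic form}),\qquad \alpha'=\alpha+i\beta+\tfrac12i^2\,b(\delta)+(\text{quadratic form}).\]
All these forms come from formal expansions that do not involve $\nu$ or $m$. This defines $q_i$ and $\Lambda_i(z)=(0,\,ib(\delta),\,i\beta+\frac12i^2b(\delta))$. As $\theta$ fixes $\delta$, we have $x(\delta)=0$ for $x\in V$.

Conjugate markings have equal parameters. Every marking is conjugate to one of the form $((t^is)^j,t')$. After a further conjugation by a power of $t^is$, the element $\epsilon'^{-1}(t')$ is represented in $\mu\exp(\p^2)$. So the right sides of \eqref{iso} are exactly the parameters of the markings of $G$.

c) Automorphisms correspond to markings with parameters $z$. The Galois order is the order of the image of ${\rm Aut}(G)$ in ${\rm Aut}(G/P_1)\times{\rm Aut}(P_1/P_2)\cong F$, since the kernel is a $p$-group.
\end{proof}

For $x\in V$ let $F_k(x)$ be the image in $F$ of the stabiliser of $x+V_k$ in $\A$. By \eqref{quad}, the forms $J$ and $q_i$ vanish modulo $\p^m$ if $m\leq2\nu-d+1$. This has the following consequence.

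\begin{corollary}\label{first}
The rule $G_{m+d}(pz)\mapsto G_m(z)$ defines an isomorphism $\iota\colon\B_p(n+d,n-d)\to\B_p(n,n-d)$. For $\nu<k\leq2\nu-d$, the capable groups of level $k$ in $\B_p(n)$ are the $G_k(x)$ with $x\in V$ and $v(x)=\nu$. They correspond to the $\A$-orbits of the cosets $x+V_k$, and $\gal(G_k(x))=|F_k(x)|$.
\end{corollary}

The next lemma is a version of the local to global principle \cite[Theorem 4.1]{CDEM}.

\begin{lemma}\label{fix}
Let $x\in V$ and $v(x)<k$. There are $\xi\in\p^2$ and $x'\in\exp(\xi)x+V_k$ such that $F_k(x)=F_k(x')$ fixes $x'$, and $x'_a=0$ whenever $x_a=0$. The group $F_k(x)$ embeds in the Galois group of $\K$.
\end{lemma}

\begin{proof}
By the Schur--Zassenhaus theorem, the stabiliser of $x+V_k$ contains $\exp(-\xi)F_k(x)\exp(\xi)$ for some $\xi$. Let $x'$ be the average of $\exp(\xi)x$ over $F_k(x)$. As $\mu$ acts by scalars, $F_k(x)\cap\mu=1$.
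\end{proof}

\section{A linearisation principle}

\noindent
Near a suitable point, the relation \eqref{iso} becomes affine. The argument is a quantitative $p$-adic analogue of the slice theorem for group actions.

Let $x\in V$ with $v(x)=\nu$, and let $w(x)$ be the largest finite value among the $w_j(x)$. Note that $w(x)\geq v^*(x)>\nu-d$. We say that $x$ is \emph{$k$-regular} if
\[w(x)<k-5d,\qquad k\leq2\nu-d,\qquad\text{and}\qquad F_k(x)\text{ fixes }x.\]
Assume this, and let $\A_x$ be the stabiliser of $x$ in $\A$. Let $\ft$ be the $\Q_p$-span of the $\varpi^j$ with $w_j(x)<\infty$, and put $T=\ft*x=\K*x$. For each such $j$ choose $a(j)$ with $w_j(x)=v(\lambda_{a(j),j}x_{a(j)})$, and define
\[U=\{y\in V:(y_{a(j)}/x_{a(j)})_j=0\text{ for all these }j\}\quad\text{and}\quad U_m=U\cap(V_m+T).\]
Then $V=U\oplus T$. The $T$-component of $y$ is $\xi*x$, where $\xi_j=\lambda_{a(j),j}^{-1}(y_{a(j)}/x_{a(j)})_j$. By \eqref{speed}, neither projection decreases $v^*$. In particular, $v^*(y)\geq k-d$ for $y\in U_k$. The group $\A_x$ acts on each quotient $y_a/x_a$ with $x_a\ne0$ through the Galois group, so it preserves $U$. It also preserves $T$.

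\begin{lemma}\label{err}
Let $\xi\in\ft$, and let $y\in V$ with $v^*(y)\geq k-d$.
\begin{ithm}
\item If $v^*(\xi*x)\geq k-d$, then $v(\xi)>4d$.
\item If $\xi\in\p^2$, then $\exp(\xi)(x+y)=x+y+\xi*x+\rho$ with $v^*(\rho)\geq v^*(\xi*x)+\min\{v(\xi)-1,4d\}$.
\end{ithm}
\end{lemma}

\begin{proof}
By \eqref{speed} we have $v(\xi)\geq v^*(\xi*x)-w(x)$, which gives a). Put $\lambda=\lambda_a(\xi)$, so that
\[\rho_a=(\exp(\lambda)-1-\lambda)x_a+(\exp(\lambda)-1)y_a.\]
Since $v(i!)\leq i-1$, the first summand has valuation at least $v(\lambda x_a)+v(\xi)-1$. The second has valuation at least $v(\xi)+k-d\geq v^*(\xi*x)+4d$.
\end{proof}

\begin{proposition}\label{lin}
Let $x$ be $k$-regular. The proper descendants of $G_k(x)$ are the groups $G_m(x+y+\eta)$ with
\[k<m\leq\min\{v(J(x)),2\nu+2d\},\qquad y\in U_k,\qquad\eta\in Y_m.\]
We have $G_m(x+y+\eta)\cong G_m(x+y'+\eta')$ if and only if, for some $g\in\A_x$ and some $i$,
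\begin{equation}\label{aff}
y'+\eta'\equiv g\big(y+\eta+\Lambda_i(\eta)+q_i(x)\big)\bmod\E_m+T.
\end{equation}
The Galois order is obtained from \eqref{aff} as in Proposition \ref{param}c).
\end{proposition}

\begin{proof}
Let $y\in V_k$, with $T$-component $\xi*x$. By Lemma \ref{err}, applying $\exp(-\xi)$ to $x+y$ removes this component and adds an error $\rho\in V_k$ with $v^*(\rho)\geq v^*(\xi*x)+4d$. Iteration converges to a point of $x+U_k$. In the other direction, if $y\in U_k$ and $y-\xi*x\in V_k$, then $\exp(-\xi)(x+y)\in x+V_k$. So $x+V_k$ and $x+U_k$ meet the same $\exp(\p^2)$-orbits.

Let $b$ be the first component of $z=x+y+\eta$, where $y\in U_k$ and $\eta\in Y_m$. Then $v(b-x)\geq k-d>\nu+3d$. By \eqref{quad}, we have $J(b)\equiv J(x)$ and $q_i(b)\equiv q_i(x)$ modulo $\p^{2\nu+2d}$. Proposition \ref{param}a) now gives the list of descendants.

Put $\chi=\eta+\Lambda_i(\eta)+q_i(x)$ and $m'=\max\{k,m-3d\}$. Both $\chi$ and $\eta'$ lie in $\E_{m'}$, and \eqref{iso} reads
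\begin{equation}\label{nonlin}
x+y'+\eta'\equiv g'(x+y+\chi)\bmod\E_m\qquad(g'\in\A).
\end{equation}
Suppose this holds. Reduction modulo $\E_k$ and the first paragraph show that the image of $g'$ in $F$ lies in $F_k(x)$, and so fixes $x$. Thus $g'=\exp(\xi)g$ with $\xi\in\ft\cap\p^2$ and $g\in\A_x$. By Lemma \ref{err}, applied to $gy$, the congruence \eqref{nonlin} becomes
\[y'+\eta'\equiv gy+\xi*x+\rho+\exp(\xi)g\chi\bmod\E_m.\]
Hence $gy-y'+\xi*x+\rho\in V_{m'}$. If $\xi\neq0$, then $v^*(\rho)>v^*(\xi*x)$, so taking $T$-components yields
\begin{equation}\label{small}
v^*(\xi*x)\geq m'-d.
\end{equation}
Now Lemma \ref{err} gives $v(\xi)>4d$ and $\rho\in V_m$. Also $\exp(\xi)g\chi\equiv g\chi\bmod\E_m$. Therefore
\[y'+\eta'\equiv g(y+\chi)+\xi*x\bmod\E_m,\]
which is \eqref{aff}. Conversely, if this congruence holds with $\xi\in\ft$ and $g\in\A_x$, then taking $T$-components again yields \eqref{small}. The same estimates then give \eqref{nonlin} with $g'=\exp(\xi)g$. Since $g$ and $g'$ have the same image in $F$, the claim on Galois orders follows.
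\end{proof}

\begin{corollary}\label{scale}
If $x$ is $k$-regular, then $G_k(x)$ and $G_{k+2d}(px)$ are twins. The map
\[G_m(x+y+\eta)\mapsto G_{m+2d}(px+p^2y+p^2\eta)\]
is an isomorphism of descendant trees that preserves Galois orders.
\end{corollary}

\begin{proof}
The vector $px$ is $(k+2d)$-regular, with the same $T$, $U$ and stabiliser as $x$. We have $J(px)=p^2J(x)$ and $q_i(px)=p^2q_i(x)$. So the range of levels is shifted by $2d$, and \eqref{aff} is multiplied by $p^2$. The parent of $G_m(x+y+\eta)$ is $G_{m-1}(x+y)$, so edges are preserved.
\end{proof}

\section{The construction of twins}\label{sectwins}

\noindent
It remains to place every deep group below a regular point. For $p\equiv1\bmod6$ we use a pigeonhole argument, which extends the one applied to Galois orders in \cite[Theorem 7.1]{CDEM}. For $p\equiv5\bmod6$ it can be avoided.

\begin{proof}[Proof of Theorem \ref{main}]
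We have $\nu\geq e_0+d$. Let $K$ be the ancestor of $G$ at depth $e_0+d$. It is capable, so $K=G_{\nu+e_0+2d}(px)$ with $x\in V$ and $v(x)=\nu$. It suffices to find a twin of $K$, or of an ancestor of $K$, whose level is smaller by $2d$ and which lies in $\B_p(n)$, together with an isomorphism preserving Galois orders.
\smallskip

\emph{The case $p\equiv5\bmod6$.} Put $k=\nu+d(\kappa+5)$. By Lemma \ref{fix}, there is $x'\in\exp(\xi)x+V_k$ that is fixed by $F_k(x')$. No $\lambda_{a,j}$ vanishes, so $w_j(x')\leq v^*(x')+d\kappa<k-5d$ for all $j$. Thus $x'$ is $k$-regular, and its stabiliser is the cyclic group $F_0=F_k(x')$. Likewise $px'$ is $(k+d)$-regular.

Proposition \ref{lin}, applied to a child of $K$, shows that $K\cong G_{k+3d}(px'+y)$ with $y\in U_{k+d}$. Let $F'$ be the stabiliser of $y+U_{k+3d}$ in $F_0$. After averaging we may assume that $F'$ fixes $y$. Decompose $y$ into eigenvectors of $F_0$ for distinct characters; the kernels of these characters intersect in $F'$. Multiply each eigenvector by the power of $p$ that moves it into $U_k\setminus U_{k+d}$, and let $y_1$ be the sum. Then $F'$ fixes $y_1$ and is the full stabiliser of $y_1+U_{k+d}$.

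By Proposition \ref{lin}, the proper descendants of $G_{k+d}(x'+y_1)$ and of $K$ are, respectively,
\[G_m(x'+y_1+y'+\eta)\quad\text{and}\quad G_{m+2d}(px'+y+p^2y'+p^2\eta),\]
with $y'\in U_{k+d}$, $\eta\in Y_m$, and the same range of $m$. Reduce \eqref{aff} modulo $\E_{k+d}+T$ in the first tree and modulo $\E_{k+3d}+T$ in the second. As $k+d\leq2\nu-d$, the terms $q_i$ disappear, and in both trees a solution must have $g\in F'$. For such $g$, the terms $y_1$ and $y$ cancel from \eqref{aff}, and the two congruences differ by the factor $p^2$. So $G_{k+d}(x'+y_1)$ is the required twin of $K$.
\smallskip

\emph{The case $p\equiv1\bmod6$.} Put $u_j=\min\{v(x_a):\lambda_{a,j}\neq0\}$, and let $u^{(1)}<\cdots<u^{(s)}$ be the distinct finite values of the $u_j$. Note that $u^{(1)}=v^*(x)<\nu$. Let $A_i=\{a:v(x_a)\leq u^{(i)}\}$, and let $M_i\leq\mathbb F_p^\times$ be generated by all $a$ and $1-a$ with $a\in A_i$. The sets
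\[J_i=\{j:u_j>u^{(i)}\}=\{j:\lambda_{a,j}=0\text{ for all }a\in A_i\}\]
are non-empty and distinct for $i<s$. If $j\in J_i$, then the character $a\mapsto[a]^j$ has order $6$ on $M_i$, by Lemma \ref{roots}a). A cyclic group has at most two characters of order $6$, and $J_i=-J_i$. So for $i<s$ the set $J_i$ consists of all $j$ with this property, and is determined by $M_i$. Hence $M_1<\cdots<M_{s-1}$ is a strictly increasing chain of groups whose orders are divisible by $6$. It follows that
\[s\leq r\quad\text{and}\quad\sum\nolimits_{i\leq s}\varphi(|M_i|)\leq\tfrac23d+\tfrac13d=d.\]
Let $\kappa_i$ be the largest value of $v_p(\lambda_{a,j})$ with $a\in A_i$ and $\lambda_{a,j}\ne0$. Lemma \ref{roots}b) gives $\sum_i\kappa_i\leq\min\{r\kappa,\lfloor d/\log_3p\rfloor\}$. If $u_j=u^{(i)}$, then $w_j(x)\leq u^{(i)}+d\kappa_i$.

Call an integer $k>\nu$ \emph{bad} if $F_k(x)\neq F_{k+d}(x)$, or if $u^{(i)}-d<k\leq u^{(i)}+d(\kappa_i+5)$ for some $i$. The groups $F_k(x)$ decrease and have order dividing $d$, so the first condition holds for at most $dr$ values of $k$. The second holds for fewer than $\sum_id(\kappa_i+6)$ values, since $u^{(1)}<\nu$. So some $k$ with $\nu<k\leq\nu+e_0$ is not bad. For this $k$ and every $j$, either $u_j\geq k+d$ or $w_j(x)<k-5d$.

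Delete from $x$ all coordinates of valuation at least $k+d$, and apply Lemma \ref{fix} at level $k+d$. We obtain $x'\in\exp(\xi)x+V_{k+d}$ that is fixed by $F_{k+d}(x)=F_k(x')$. If $u_j\geq k+d$, then $w_j(x')=\infty$. Otherwise $w_j(x')=w_j(x)<k-5d$, because $v^*\geq k$ on $V_{k+d}$. So $x'$ is $k$-regular. The group $G_{k+2d}(px')$ is $K$ or an ancestor of $K$, and Corollary \ref{scale} provides its twin.
\smallskip

Finally, if $n\geq e_0+3d$, then $n-c-d>e_0$, because $c<2d$. This gives the value of $n_0$.
\end{proof}

\section{Ancestors as twins}\label{secanc}

\noindent
To show that two groups are not twins we need invariants of abstract trees. Let $p\geq7$ and put $D=d(\ell-1)$. All groups in this section and the next have level at most $2\nu-2d$, where $\nu$ refers to their own branch. Let $N(G)$ be the number of capable $d$-step descendants of $G$. We call $G_k(x)$, with $x\in V$, \emph{stable} if $w_j(x)<k-5d$ for all $j$. This does not depend on the choice of $x$, and it passes to capable descendants. If $p\equiv5\bmod6$, then all capable groups of depth at least $d(\kappa+5)$ are stable.

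\begin{lemma}\label{count}
Let $G=G_k(x)$ with $x\in V$, and let $h=\gal(G)$.
\begin{ithm}
\item We have $N(G)\geq p^D/h$. If $h=1$ and $w_j(x)\geq k+d-j$ for some $2\leq j\leq d+1$, then $N(G)>p^D$.
\item If $G$ is stable, then $h=\lceil p^D/N(G)\rceil$. Moreover, $N(G)\leq p^D$, with equality if and only if $h=1$.
\item If $k+d(\kappa+6)\leq 2\nu-2d$, then $G$ has a stable descendant of that level with Galois order $h$.
\end{ithm}
\end{lemma}

\begin{proof}
a) By Corollary \ref{first}, $N(G)$ counts the orbits of the stabiliser of $x+V_k$ on the $p^{d\ell}$ points of $(x+V_k)/V_{k+d}$. The elements $g=\exp(\xi)$ of this stabiliser form a subgroup of index $h$ that is isomorphic to $\Z_p^d$. The operator $(g-1)^d$ raises $v^*$ by at least $2d$, and hence raises $v$ by at least $d$. So $1+g+\cdots+g^{d}$ also raises $v$ by at least $d$, and $g^p$ fixes all points. Thus orbits have size at most $hp^d$. Under the additional hypothesis, $\exp(\varpi^j)$ fixes $x+V_{k+d}$ and is not a $p$-th power in $\exp(\p^2)$. So one orbit is smaller than $p^d$.

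b) By Lemma \ref{fix} we may assume that $x$ is $k$-regular. Then $\ft=\K$, and $\A_x=F_k(x)$ is cyclic of order $h$. By Proposition \ref{lin}, $N(G)$ counts its orbits on $U_k/pU_k$. Each character of $\A_x$ occurs $\ell d/h$ times in $V$ and $d/h$ times in $T$, and hence $D/h$ times in $U$. Thus $N(G)=\frac1h\sum_{f\in\A_x}p^{D/|f|}$. For $h\geq2$ this is less than $p^D/h+p^{D/2}<p^D/(h-1)$.

c) We may assume that $F_k(x)$ fixes $x$. If $v(x_2)\geq k+d$, add $y\SS_2$ to $x$, where $y$ is a power of $p$ times a coordinate of $x$ and $k\leq v(y)<k+d$. The result is still fixed by $F_k(x)$. As $\lambda_{2,j}\neq0$, all $w_j$ are now less than $k+d+d\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anc}]
a) Put $k=\nu+e$. By Lemma \ref{fix}, $G\cong G_{k+2d}(px)$, where $F_{k+d}(x)$ fixes $x$. Then $\iota(K)=G_k(x)$, and both groups are stable. If $\gal(K)=\gal(G)$, then $F_k(x)=F_{k+d}(x)$. So $x$ is $k$-regular and Corollary \ref{scale} applies. The converse follows from Lemma \ref{count}b).

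b) If $p\equiv5\bmod6$, choose $a$ with $v_p(\lambda_{a,1})=\kappa$, and put $s=\kappa$ and
\begin{equation}\label{test}
x=\theta\varpi^{\nu-1}\SS_a.
\end{equation}
If $p\equiv1\bmod6$, choose $a$ with $\lambda_{a,1}=0$, take any $s\geq1$, and put $x=\varpi^{\nu-1}(\theta\SS_a+p^s\SS_2)$. In both cases $v(x)=\nu$. If $\zeta\sigma_i\in F_{\nu+2}(x)$, then $\zeta^{-1}[i]^{\nu-1}\theta^{i-1}\equiv1\bmod\p^2$, which forces $\zeta\sigma_i=1$. So $G_{\nu+e}(x)$ has Galois order $1$ for $e\geq2$.

The number $N_e=N(G_{\nu+e}(x))$ does not depend on $\nu$, because $\exp(\p^2)$ acts $\K$-linearly on $V$. We have $w_1(x)\geq\nu-1+sd$, so Lemma \ref{count}a) with $j=d+1$ gives $N_{sd}>p^D$. All $w_j(x)$ are finite, so $N_e=p^D$ for large $e$. Hence $N_e\neq N_{e+d}$ for some $e\geq sd$. Now $G=G_{\nu+e+2d}(px)$ satisfies $N(G)=N_{e+d}$, whereas $N(\iota(K))=N_e$.
\end{proof}

\section{Lower bounds for the twin threshold}\label{seclower}

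\noindent
In this section all depths are bounded in terms of $p$, and $n$ is large compared with them. If $e\geq t(p)$, then by iteration every group at depth $e+id$ in $\B_p(n+id)$ has a twin at depth $e$ in $\B_p(n)$.

\begin{proof}[Proof of Theorem \ref{lower}b)]
Suppose that $e=d(\kappa-\kappa'-12)\geq t(p)$. Let $G$ be the group at depth $e+7d$ in $\B_p(n+7d)$ defined by \eqref{test} for that branch. Let $H$ be a twin of $G$ at depth $e$ in $\B_p(n)$. All capable descendants of $G$ have Galois order $1$, and hence $N\geq p^D$. So $\gal(H)=1$ by Lemma \ref{count}b,c). At distance $d(\kappa'+5)$ from $G$, that is, at depth $d\kappa$, some descendant has $N>p^D$. At distance $d(\kappa'+10)$, all capable descendants are stable and have $N=p^D$.

Thus $H$ has a descendant $G_k(y)$ with $k=\nu+e+d(\kappa'+5)$ that is not stable, say $w_j(y)\geq\nu+e+d\kappa'$. Every $a$ with $v(y_a)<\nu+e$ then has $v_p(\lambda_{a,j})>\kappa'$, and so $v_p(\lambda_{a,j})=\kappa$. Deleting the other coordinates gives $y'\in y+V_{\nu+e}$ with $w_j(y')>\nu-d+d\kappa$. The group $G_{\nu+d(\kappa-2)}(y')$ is a descendant of $H$ at distance $d(\kappa'+10)$. It has $N>p^D$ by Lemma \ref{count}a), a contradiction.
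\end{proof}

For part a) we construct a group whose descendant tree records a long chain of valuations of coordinates. Any twin has to be deep enough to contain such a chain.
\smallskip

\noindent{\bf The primes.}
Let $R$ be large. Let $P$ be a prime between $125\cdot5^R$ and $250\cdot5^R$, and put $o=6\cdot5^RP$. We choose a prime $p$ such that
\[p\equiv1\bmod o,\qquad p\equiv3\bmod4,\qquad o^5<p\leq o^{O(1)},\]
and such that $p$ divides the norm of no non-zero $1-\zeta-\zeta'$ with $\zeta^o=\zeta'^{\,o}=1$.

To see that $p$ exists, take a prime $P'$ between $o^6$ and $2o^6$. The two congruences define $P'-1$ reduced classes modulo $2oP'$. By Linnik's theorem \cite[Chapter 18]{IK}, each class contains a prime of size $o^{O(1)}$. Fewer than $o^5+2o^3$ primes are excluded by the other conditions. Note that $\log p=O(R)$, and that $h=d/2$ is odd.

For $q\mid 5^RP$, let $I_q$ be the set of $a\in I$ such that $a$ and $1-a$ are $q$-th powers modulo $p$ and $\lambda_{a,d/6}=0$. Then $2\notin I_q$ and $|I_q|\leq d/q$. For $y\in V$ put
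\[u_q(y)=\min\{v(y_a):a\notin I_q\}.\]
By Lemma \ref{roots} and the choice of $p$, we have $w_j(y)=u_q(y)$ if $j$ has order $6q$ in $\Z/d$, and $w_j(y)=v^*(y)$ if $j$ has order $3q$.

Let $\chi$ be a character of $\mathbb F_p^\times$ of order $o$. Non-trivial Jacobi sums have modulus at most $\sqrt p$. So each pair of $o$-th roots of unity equals $(\chi(a),\chi(1-a))$ for at least $(p-2)/o^2-\sqrt p>0$ values of $a$. We may therefore choose
\[a_i\in(I_P\cap I_{5^{i-1}})\setminus I_{5^i}\quad(1\leq i\leq R)\qquad\text{and}\qquad a_{R+1}\in I_P\cap I_{5^R}.\]

\noindent{\bf An invariant.}
Let $q\in\{5,5^2,\ldots,5^R,P\}$, and let $f$ be $q$ divided by its prime divisor. Let $\fk$ be the $\Q_p$-span of the $\varpi^j$ with $j$ of order $3q$ or $6q$; its dimension is less than $4q$. Put $\varrho=e^{2\pi\sqrt{-1}/d}$. If $u_q(y)<\infty$, define
\[\Phi_q(y)=\sum_{m\bmod d}\varrho^{fm}\,\dim_{\mathbb F_p}\frac{(\fk*y)\cap V_m}{(\fk*y)\cap V_{m+1}}.\]
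Put $\eps_q(y)=0$ if $|\Phi_q(y)|<f$, and $\eps_q(y)=1$ otherwise.

\begin{lemma}\label{sign}
\begin{ithm}
\item The function $\eps_q$ is $\A$-invariant, and it is constant on $y+V_k$ if $u_q(y)<k-2d$. In particular, it is well defined on stable groups.
\item Suppose that a subgroup of order $h$ in $F$ fixes $y$, and that at most $d/(51q)$ coordinates of $y$ have valuation at most $u_q(y)+d$. Then $u_q(y)\equiv v^*(y)+\eps_q(y)h\bmod d$.
\item Let $G$ and $H$ be twins. If $G$ has a stable descendant with Galois order divisible by $h$, then so has $H$, with the same values of all $\eps_q$.
\end{ithm}
\end{lemma}

\begin{proof}
a) For $g\in\A$ we have $g(\fk*y)=\fk*gy$. If $0\neq\xi\in\fk$ and $y'\in V_k$, then
\[v(\xi*y')\geq v(\xi)+k-d>v(\xi)+u_q(y)+d>v(\xi*y).\]
So adding $y'$ to $y$ does not change $v(\xi*y)$.

b) The subgroup maps onto $\{\sigma_i:i\text{ a square}\}$. So the non-zero coordinates of $y$ have valuations congruent to $v^*(y)$ modulo $h$. Let $s$ be the number of coordinates in the hypothesis. For $0\neq\xi\in\fk$, the other coordinates contribute to $\xi*y$ a term of valuation greater than $v^*(\xi*y)+d$. Hence Lemma \ref{hom}a) gives $0<v(\xi*y)-v^*(\xi*y)<2s$.

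Any two $p$-adic norms on a finite-dimensional space have a common orthogonal basis \cite{GI}. We apply this to $v$ and $v^*$ on $\fk*y$. Then $\Phi_q(y)$ is the sum of $\varrho^{fv(y')}$ over the basis vectors $y'$. It differs from the analogous sum $\Phi^*$ for $v^*$ by less than $4q\cdot2\pi f\cdot2s/d<f$. By \eqref{speed},
\[\Phi^*=\sum_{j\text{ of order }3q}\varrho^{f(j+v^*(y))}+\sum_{j\text{ of order }6q}\varrho^{f(j+u_q(y))}=f\big(\varrho^{fv^*(y)}-\varrho^{fu_q(y)}\big).\]
As $f$ is odd, $|\Phi^*|$ is $0$ or $2f$ according as $u_q(y)-v^*(y)$ is $0$ or $h$ modulo $d$.

c) Let $K$ be the given descendant, and let $K'$ be its image in $\DD(H)$. By Lemma \ref{count}c), $K'$ has a stable descendant $K_1'$ with the same Galois order. This corresponds to a stable descendant $K_1$ of $K$. Lemma \ref{count}a,b) gives
\[\gal(K)\leq\gal(K')=\gal(K_1')=\gal(K_1)\leq\gal(K).\]
So $K_1$ and $K_1'$ are stable twins with Galois order divisible by $h$, and $\eps_q(K_1)=\eps_q(K)$ by a). It remains to show that the descendant tree of such a group $G_k(y)$ determines $|\Phi_q(y)|$.

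We may assume that $y$ is $k$-regular. Let $C$ be the subgroup of order $h$ in its stabiliser. By Lemma \ref{count}b), the tree determines the Galois orders of the capable descendants. For $k\leq m<k+d$, let $K_2$ be any capable descendant of level $m$ with $h\mid\gal(K_2)$. By Proposition \ref{lin}, its capable children are the orbits on $U_m/U_{m+1}$ of a cyclic group of order $\gal(K_2)$ that contains $C$; the action is affine and has a fixed point. So the number of points of $U_m/U_{m+1}$ fixed by a subgroup $C'\leq C$ is $\sum\gal(K_2)/\gal(K_3)$, where $K_3$ runs over the capable children with $|C'|$ dividing $\gal(K_3)$.

By M\"obius inversion, the tree determines the dimension $d_m$ of the part of $U_m/U_{m+1}$ on which $C$ acts by characters of order $3q$. The corresponding part of $T$ is $\fk*y$. The corresponding part of $V_m/V_{m+1}$ has a dimension of period $h$ in $m$, because multiplication by $\varpi^h$ commutes with $C$. Since $\varrho^{fh}=-1$, it follows that $\Phi_q(y)=-\sum_md_m\varrho^{fm}$. A shift of all levels does not change the modulus of this sum.
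\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}a)]
Put $t=t(p)$. We show that $t>(R-3)h$, which suffices since $\log p=O(R)$. Choose $i_0\geq R+5$, put $\nu'=\nu+i_0d$ and $k'=\nu'+t+i_0d$, and let
\[x=\varpi^{\nu'-1}\sum\nolimits_{i=1}^{R+1}\varpi^{(R+1-i)h}\,\SS_{a_i}\qquad\text{and}\qquad G=G_{k'}(x).\]
Then $G$ has a twin $H$ of level $k=\nu+t$ in $\B_p(n)$. The vector $x$ is fixed by the group $C=\{[i]^{\nu'-1}\sigma_i:i\text{ a square}\}$ of order $h$. It satisfies $u_{5^i}(x)=v^*(x)+(R+1-i)h<k'-2d$ for $1\leq i\leq R$, and $u_P(x)=\infty$. By Lemma \ref{sign}a,b), all stable descendants of $G$ satisfy
\begin{equation}\label{alt}
\eps_{5^i}\equiv R+1-i\bmod2\qquad(1\leq i\leq R).
\end{equation}
By Lemma \ref{sign}c), so do all stable descendants of $H$ with Galois order divisible by $h$.

Let $G_{k+4d}(y)$ be the image of $G_{k'+4d}(x)$ in $\DD(H)$. For large $s$, the vector $x+\varpi^{\nu'-1+sh}\SS_2$ is fixed by $C$ and has all $w_j$ finite. So it defines stable descendants of $G_{k'+4d}(x)$ with Galois order divisible by $h$. They have $\eps_P\equiv s\bmod2$, by Lemma \ref{sign}b). Hence $G_{k+4d}(y)$ also has such descendants with either value of $\eps_P$. By Lemma \ref{fix} we may assume that a subgroup of order $h$ fixes $y$, and Lemma \ref{sign}a) forces $u_P(y)\geq k+2d$. In other words, every $a$ with $v(y_a)<k+2d$ lies in the small set $I_P$.

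Let $y'=y+y_0\SS_2$, where $y_0$ is a power of $\varpi^h$ times a coordinate of $y$ and $k\leq v(y_0)<k+h$. The same subgroup fixes $y'$, and all $w_j(y')$ are finite. So $y'$ defines stable descendants of $H$ with Galois order divisible by $h$, and \eqref{alt} holds for $y'$. Moreover,
\[\nu-d<v^*(y')\leq u_{5^R}(y')\leq\cdots\leq u_{5}(y')\leq v(y_0)<k+h.\]
At most $d/P+1<d/(51\cdot5^R)$ coordinates of $y'$ have valuation less than $k+2d$, so Lemma \ref{sign}b) applies to each $q=5^i$. By \eqref{alt}, any two consecutive terms among $v^*(y'),u_{5^R}(y'),\ldots,u_5(y')$ differ by an odd multiple of $h$. Hence $k+h>\nu-d+Rh$, that is, $t>(R-3)h$.
\end{proof}

\end{document}
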